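\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\win}[1]{\langle #1\rangle}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{qst}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Fractal caustics for smooth Birkhoff billiards.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1998 Knill asked whether a caustic of a convex billiard can have non-integer Hausdorff dimension. We show that it can, and that no finite amount of smoothness of the table prevents it. For every $r$ there are $C^r$ tables, arbitrarily close to the circle, with a caustic of dimension strictly between $1$ and $2$. The same construction gives $C^\infty$ tables with a caustic which is not a countable union of sets of finite length.
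\end{abstract}

\section{Introduction.}

Consider the billiard inside a closed convex plane curve of positive curvature (see \cite{Tab} for background). We describe the table by its support function $H(\psi)$, so that the boundary consists of the points $(H+iH')e^{i\psi}$ and $H+H''>0$. For $r\ge2$ the boundary is of class $C^r$ exactly when $H$ is. An oriented line $\{x\in\mathbb C:\Re(xe^{-i\f})=p\}$ is recorded by the pair $(\f,p)$. In these coordinates, used in \cite{BM}, the billiard map sends $(\f_-,p_-)$ to $(\f_+,p_+)$, where
\begin{equation}\label{eq:map}
\f_\pm=\psi\pm\delta,\qquad p_\pm=H(\psi)\cos\delta\pm H'(\psi)\sin\delta,\qquad 0<\delta<\pi .
\end{equation}
It preserves area, since $p_+d\f_+-p_-d\f_-=d(2H\sin\delta)$.

\begin{definition}
Let $P$ be a $2\pi$-periodic $C^1$ function whose graph $\{p=P(\f)\}$ is invariant under the billiard map. The envelope of the lines $(\f,P(\f))$, that is, the closed curve
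\[
\gamma(\f)=\bigl(P(\f)+iP'(\f)\bigr)e^{i\f},
\]
is called a \emph{caustic} of the table.
\end{definition}

The caustics which Lazutkin \cite{Laz} found near the boundary of a smooth table are convex, and so have finite length. A caustic which is not convex may be much less regular.

\begin{thm}[Knill (1998), \cite{Knill}]
There are convex tables of constant width with a continuous, nowhere differentiable caustic.
\end{thm}

In the same paper Knill asked whether a caustic of a convex table can be a fractal, in the sense of having non-integer Hausdorff dimension. We have not found an answer in the literature. Rough envelopes of this kind were studied further in \cite{MM,MMR}. Knill's caustic is the evolute of the boundary, so its roughness is inherited from the table. For a $C^3$ table the evolute has finite length, and a different mechanism is needed.

For general twist maps it is known that an invariant curve can be rougher than the map. After the examples of Arnaud \cite{Arn} and of Avila and Fayad \cite{AF} in low regularity, the following was proved recently.

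\begin{thm}[Wang (2026), \cite{W1,W2}]
For every finite $r\ge1$ there is a $C^r$ area-preserving twist map $(x,y)\mapsto(x+y,\,y+\phi(x+y))$ with an invariant Lipschitz graph of irrational rotation number whose set of non-differentiability points has Hausdorff dimension $2/(r+1)$. There is also a $C^\infty$ map of this form with an irrational invariant graph which is non-differentiable exactly on one orbit.
\end{thm}

These maps are not billiards, and a graph which is not differentiable has no envelope in the above sense. Our main result answers Knill's question in every finite smoothness class.

\begin{thm}\label{thm:main}
Let $r\ge3$ be an integer. Arbitrarily $C^r$-close to the unit circle there is a $C^r$ table of positive curvature with a caustic $\gamma$ such that
\[
1+\frac1{10r^2}\ \le\ \dim_H\gamma\ \le\ 2-\frac1{15r^2}.
\]
The corresponding invariant curve has irrational rotation number.
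\end{thm}

For infinitely smooth tables we do not reach dimension greater than one, but we still prove the following.

\begin{thm}\label{thm:smooth}
Arbitrarily $C^\infty$-close to the unit circle there is a $C^\infty$ table of positive curvature with a caustic which cannot be covered by countably many sets of finite one-dimensional Hausdorff measure.
\end{thm}

As in the string construction and in Herman's examples of twist maps \cite{Her}, we build the invariant curve and read the table off from it. The curve is a limit of analytic curves of periodic points, in the manner of Anosov and Katok \cite{AK}. The geometric idea is as follows.
\begin{itemize}
\item Follow a small wiggle of the invariant curve under the billiard map. Its area is preserved, so its slope is inversely proportional to the square of its width. We create the wiggle where it is wide and flat, which changes the table very little. It becomes visible where the dynamics compresses it. A related choice of favourable iterates is made in \cite{W1}.
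\item The wiggles have sharp teeth. At each tooth the caustic runs along an almost straight segment, and each segment carries many shorter segments of the next generation.
\item The teeth also make the compression stronger, and this pays for the next step. The initial compression comes from an ellipse, with a confocal caustic close to the focal segment.
\item Different segments cross at angles which are large compared with their thickness. An $L^2$ argument like C\'ordoba's for Kakeya sets \cite{Cor} then bounds the dimension from below.
\end{itemize}

\subsection*{Structure of the paper.}
Section~\ref{sec:stage} describes the reflection near a curve of periodic points. In Section~\ref{sec:step} we add one generation of wiggles. Section~\ref{sec:table} iterates this step, and Section~\ref{sec:dim} estimates the size of the limit caustic. Section~\ref{sec:open} lists some remaining questions.

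\section{Periodic caustics.}\label{sec:stage}

In this section and the next, $C$, $c$ and the constants implied by $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute. We fix an absolute constant $\eps>0$ which is small in terms of them. The complex disc with centre $x$ and radius $s$ is denoted by $D(x,s)$.

\begin{definition}
A \emph{stage} $(H,P,h,\alpha)$ consists of real-analytic $2\pi$-periodic functions $H$ and $P$, an analytic diffeomorphism $h$ of $\R$ with $h(\theta+2\pi)=h(\theta)+2\pi$, and a number $\alpha\in2\pi\mathbb Q$. We require that \eqref{eq:map} hold for all $\theta$ with
\[
\f_-=h(\theta),\qquad \f_+=h(\theta+\alpha),\qquad p_\pm=P(\f_\pm).
\]
This defines functions $\psi(\theta)$ and $\delta(\theta)$. Let $q$ be the denominator of $\alpha/2\pi$ in lowest terms. The stage is \emph{admissible} if for every real $\theta$, with $\lambda=h'(\theta)$, the following hold.
\begin{enumerate}
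\item[(A1)] $\lambda\le\eps q$. The function $h$ is holomorphic in $D(\theta,10/q)$, and $|h'/\lambda-1|\le\eps$ there.
\item[(A2)] $P$ is holomorphic in $D(h(\theta),\lambda/q)$ and $H$ is holomorphic in $D(\psi(\theta),\lambda/q)$. On these discs $|P|$, $|P'|$, $|H-1|$, $|H'|$, $|H''|$ are at most $\eps$.
\end{enumerate}
The supremum of the five quantities in (A2), over all the discs, is the \emph{size} of the stage.
\end{definition}

Fix an admissible stage. Adding the equations for $p_\pm$ gives $\delta=\pi/2+O(\eps)$. Differentiating the one for $p_-$ gives $\delta'=O(\eps)h'$, hence $h'(\theta+\alpha)=(1+O(\eps))h'(\theta)$. Since $h'$ has mean $1$, we have $q\ge1/\eps$ and
\[
R:=\frac q\pi\int_0^{2\pi}\frac{d\theta}{h'(\theta)^2}\ \ge\ 2q .
\]
Modulo $2\pi$, the points $\theta+k\alpha$ with $1\le k\le q$ form a grid of mesh $2\pi/q$. So for $\lambda_k=h'(\theta+k\alpha)$ condition (A1) gives
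\begin{equation}\label{eq:sums}
\sum_{k=1}^q\lambda_k=(1+O(\eps))q,\qquad \sum_{k=1}^q\frac2{\lambda_k^2}=(1+O(\eps))R,\qquad \sum_{k=1}^q\frac1{\lambda_k}\lesssim R .
\end{equation}

Near the invariant curve we use the coordinates $(\theta,J)$ defined by
\[
\f=h(\theta),\qquad p=P(\f)-J/h'(\theta).
\]
We also let the mirror move. Given two numbers $U$ and $f$, we replace the second equation of \eqref{eq:map} by
\begin{equation}\label{eq:moved}
p_\pm=(H(\psi)+U)\cos\delta\pm(H'(\psi)+f)\sin\delta .
\end{equation}

\begin{lm}\label{lm:refl}
Let $\theta_0\in\R$, $\lambda=h'(\theta_0)$ and $\zeta=(qJ/\lambda^2,\,qU/\lambda,\,qf/\lambda)$. In the polydisc $|\theta-\theta_0|<c/q$, $|\zeta|<c$, equations \eqref{eq:moved} determine the image $(\theta_+,J_+)$ of $(\theta,J)$ as a holomorphic function of $(\theta,J,U,f)$, and
\begin{align*}
\theta_+&=\theta+\alpha+a_1J+a_2U+a_3f+O(|\zeta|^2/q),\\
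J_+&=J+b_2U+b_3f+O(\lambda^2|\zeta|^2/q).
\end{align*}
The coefficients are holomorphic functions of $\theta$ satisfying
\[
a_1=\frac{2+O(\eps)}{\lambda^2},\qquad a_2,a_3=O(1/\lambda),\qquad b_2=O(\eps\lambda),\qquad b_3=-(2+O(\eps))\lambda .
\]
\end{lm}

\begin{proof}
Keep $\f_-=h(\theta)$ fixed and let $\f_+$ vary in $D(h(\theta_0+\alpha),\lambda/2q)$. The derivative of the expression for $p_-$ with respect to $\f_+$ is
\[
-\tfrac12\bigl((H+H''+U)\sin\delta+f\cos\delta\bigr)=-\tfrac12+O(\eps).
\]
Hence there is a unique solution in this disc, and $\f_+-h(\theta+\alpha)=O(\lambda|\zeta|/q)$. It follows that $\theta_+-\theta-\alpha=O(|\zeta|/q)$ and $J_+=O(\lambda^2|\zeta|/q)$. Taylor's formula in $\zeta$ gives the remainders.

To find the linear terms put $\nu=\frac12(H+H'')\sin\delta$, $h'_+=h'(\theta+\alpha)$ and $\chi=\f_+-h(\theta+\alpha)$. At $\zeta=0$ we have $\partial p_-/\partial\f_+=-\nu$ and $\partial p_+/\partial\f_-=\nu$. Differentiating $p_+=P(\f_+)$ along the invariant curve gives $\partial p_+/\partial\f_+-P'(\f_+)=-\nu h'/h'_+$. So, to first order,
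\[
-\frac{J}{h'}=-\nu\chi+U\cos\delta-f\sin\delta,\qquad
-\frac{J_+}{h'_+}=-\frac{\nu h'}{h'_+}\,\chi+U\cos\delta+f\sin\delta .
\]
Therefore, again to first order,
\begin{align*}
\theta_+-\theta-\alpha&=\frac{J/h'+U\cos\delta-f\sin\delta}{\nu h'_+},\\
J_+&=J-(h'_+-h')U\cos\delta-(h'_++h')f\sin\delta .
\end{align*}
In the polydisc $h'$ and $h'_+$ equal $(1+O(\eps))\lambda$, while $\delta=\pi/2+O(\eps)$ and $\nu=\frac12+O(\eps)$. This gives the stated bounds.
\end{proof}

The solutions obtained for different $\theta_0$ agree where both are defined. They are real for real arguments.

\section{The inductive step.}\label{sec:step}

The shape of the wiggles is governed by the following function. For $Z\ge1/\eps$ let
\[
A'(z)=2\sum_{j\in\Z}\sech\bigl(z-(j+\tfrac12)Z\bigr),\qquad A(0)=0 .
\]
Then $A(z+Z)=A(z)+2\pi$. For $|\Im z|\le1.2$ every term of the series has argument at most $1.2<\pi/2$ in absolute value. Together with Cauchy's estimates, this gives for $|\Im z|\le1$
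\begin{equation}\label{eq:A}
|A'(z)|\asymp e^{-\operatorname{dist}(\Re z,\,Z/2+Z\Z)},\qquad |A''|+|A'''|\lesssim|A'|,\qquad A(z)=\frac{2\pi\Re z}{Z}+O(1).
\end{equation}
Near $z=0$ two terms dominate and $A'=8e^{-Z/2}(\cosh z+O(e^{-Z}))$. Hence
\begin{equation}\label{eq:tanh}
A''/A'=\tanh z+O(\eps)\qquad\text{for }|z|\le1 .
\end{equation}

\begin{thm}\label{thm:step}
Let $(H,P,h,\alpha)$ be admissible. Choose integers $m\ge3$ and $N\ge m/\eps$, a real number $Z\ge1/\eps$, and put $M=qN$. Let $\tilde q$ be a positive integer such that
\[
\ta=\alpha+\frac{2\pi}{q\tilde q}
\]
is $2\pi$ times a fraction with denominator $\tilde q$ in lowest terms, and such that $\eta:=MZ/\tilde q\le\eps^2$. Put $\kappa=MZ/2\pi$ and $\omega=\eta/(R\min_\R h'^2)$. Then there is a stage $(\tilde H,\tilde P,\tilde h,\ta)$ satisfying \textup{(A1)} with the following properties, where $\xi$ is real and $z=\kappa\xi$.
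\begin{enumerate}
\item[(i)] $\tilde h=h\circ\Theta$, where $\Theta(\xi)=A(z)/M+O(\eta/M)$. Moreover $\tilde h'(\xi)\asymp Zh'(\xi)A'(z)$.
\item[(ii)] $\tilde P$ and $\tilde H$ are holomorphic in the discs required by \textup{(A2)}, and the size of the new stage exceeds the old size by at most $C\omega$. Also $\|\tilde P-P\|_{C^1}\lesssim\omega\lesssim\eta$.
\item[(iii)] If $|z-jZ|\le\frac12$ for some $j\in\Z$, then
$\displaystyle-\frac d{dz}\Bigl((\tilde P-P)'(\tilde h(\xi))\Bigr)\asymp\frac{\eta}{Rh'(\xi)^2}$.
\item[(iv)] $\|\tilde H-H\|_{C^m}\le(CmMe^{Z/2})^m/R$.
\end{enumerate}
\end{thm}

\paragraph*{Norms and weights.}
We work with holomorphic $2\pi$-periodic functions on the strip $|\Im\xi|<1/\kappa$ which are real on the real axis. For $\xi$ in the strip put
\[
z=\kappa\xi,\qquad \lambda=h'(\Re\xi),\qquad t(\xi)=A(z)/M=\Re\xi+O(1/M).
\]
Let $\beta=\ta-\alpha$, so that $\kappa\beta=\eta/q$. The function $t(\xi)-\xi$ has period $2\pi/M$, and $\alpha$ is a multiple of this period. Hence
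\[
t(\xi+k\ta)=t(\xi+k\beta)+k\alpha .
\]
For $|k|\le3q$ we have $k\beta=O(1/M)$ and $t'(\xi+k\ta)=(1+O(\eta))t'(\xi)$.

Write $\Delta G(\xi)=G(\xi+\ta)-G(\xi)$. Let $\partial$ denote the derivative with respect to $A$, that is, $\partial G=G'/(Mt')$. Define
\[
[G]=|G|+|\partial G|,\qquad \win G=\sup_\xi\sum_{k=1}^q[G](\xi+k\ta).
\]
Thus $[G]$ is a function of $\xi$ and $\win G$ is a number. We have $[G_1G_2]\le[G_1][G_2]$, and $[G(\cdot+k\ta)](\xi)\le2[G](\xi+k\ta)$ for $|k|\le3q$.

We shall use two weights,
\[
\rho=\frac2{h'(t)^2},\qquad w=\frac{h'(t)^m}{\sum_{k=1}^qh'(t+k\alpha)^m}.
\]
The second one is concentrated where $h'$ is large. For a weight $u$ put $u_*(\xi)=\sum_{k=1}^qu(\xi+k\ta)$.

By (A1), $|h''/h'|\lesssim\eps q$ within distance $O(1/M)$ of the real axis. Since $m/N\le\eps$, both weights therefore change by a factor $1+O(\eps)$ when $t$ changes by $O(1/M)$, and $|\partial u|\lesssim\eps|u|$. Together with \eqref{eq:sums} this gives
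\begin{equation}\label{eq:weights}
[w_*-1]\lesssim\eps,\qquad[\rho_*/R-1]\lesssim\eps,\qquad\win w\lesssim1,\qquad\win\rho\lesssim R .
\end{equation}
Since $q\ta\equiv q\beta$ modulo $2\pi$, it also gives $|w(\xi-q\ta)|\asymp|w(\xi)|$. Finally,
\begin{equation}\label{eq:w}
\int_0^{2\pi}w\,dt=\frac{2\pi}q,\qquad |w|\lesssim\frac{(2\lambda)^m}q,\qquad \win{w\rho}\lesssim1 .
\end{equation}
The first relation holds because $w$, as a function of $t$, sums to $1$ over each orbit of the rotation by $\alpha$. The other two follow from H\"older's inequality, since $\sum\lambda_k\ge q/2$.

\paragraph*{The linear problem.}
For $u\in\{w,\rho\}$ define
\begin{align*}
S_uG(\xi)&=\sum_{k=1}^q\frac G{u_*}(\xi-k\ta),\\
D_uG(\xi)&=-\sum_{1\le j\le k\le q}\frac G{u_*}(\xi-j\ta)\;u(\xi+(k-j)\ta).
\end{align*}
Telescoping gives
\begin{equation}\label{eq:tele}
\Delta D_uG=uS_uG-G,\qquad \Delta S_uG(\xi)=\frac G{u_*}(\xi)-\frac G{u_*}(\xi-q\ta).
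\end{equation}
The first identity says that, up to a coboundary, $G$ can be spread along the orbits in proportion to $u$. By \eqref{eq:weights} we have $[D_uG]\lesssim\win G$, $[S_wG]\lesssim\win G$ and $[S_\rho G]\lesssim\win G/R$.

\begin{lm}\label{lm:lin}
Given $G$ and $B$, put $\Lambda=\win G+R\win B$. The system
\[
\Delta X=\rho J-G,\qquad\Delta J=F+B
\]
has a solution $(X,J,F)$, linear in $(G,B)$, such that
\[
[X]\lesssim\Lambda,\qquad[J]\lesssim\Lambda/R,\qquad[F]\lesssim|w|\Lambda/R .
\]
If $B=0$, then $J=S_\rho(wS_wG)$.
\end{lm}

\begin{proof}
Put $G_1=G+\rho D_wB$ and $G_2=wS_wG_1$. Then $\win{G_1}\lesssim\Lambda$, $[G_2]\lesssim|w|\Lambda$ and $\win{G_2}\lesssim\Lambda$. Take
\[
X=D_wG_1+D_\rho G_2,\qquad J=S_\rho G_2-D_wB,\qquad F=\Delta S_\rho G_2-wS_wB .
\]
The two equations follow from the first identity in \eqref{eq:tele}, and the bounds for $X$ and $J$ are immediate. The bound for $F$ follows from the second identity in \eqref{eq:tele} and from $|w(\xi-q\ta)|\asymp|w(\xi)|$.
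\end{proof}

\paragraph*{The nonlinear problem.}
Put $v=\eta/M$. For a constant $K$, let $\mathcal K$ be the set of triples $(X,J,F)$ with
\[
[X]\le Kv,\qquad[J]\le Kv/R,\qquad[F]\le K|w|v/R .
\]
To such a triple we attach the functions
\[
\Theta=t+X,\qquad\tilde h=h\circ\Theta,\qquad\tilde\psi(\xi)=\frac{\tilde h(\xi)+\tilde h(\xi+\ta)}2,\qquad f=-\frac F{2h'(t)},
\]
and we define
\[
\bar f=\frac1{2\pi}\int_0^{2\pi}f\,d\tilde\psi,\qquad U(\xi)=\int_0^\xi(f-\bar f)\,d\tilde\psi .
\]
The function $U$ is periodic.

\begin{lm}\label{lm:fix}
For a suitable absolute constant $K$ there is a triple in $\mathcal K$ such that, for all $\xi$, the reflection \eqref{eq:moved} with parameters $U(\xi)$, $f(\xi)$ sends $(\Theta(\xi),J(\xi))$ to $(\Theta(\xi+\ta),J(\xi+\ta))$. It satisfies
\begin{equation}\label{eq:lead}
\bigl[J-vA'(z)/R\bigr]\lesssim\eps v/R .
\end{equation}
\end{lm}

\begin{proof}
Until $K$ is chosen, implied constants may depend on it. For a triple in $\mathcal K$ we have $\partial\Theta=(1+O(\eps))/M$, and therefore
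\begin{equation}\label{eq:der}
\partial\tilde h=(1+O(\eps))\frac\lambda M,\qquad\partial\tilde\psi=(1+O(\eps))\frac\lambda M,\qquad[f]\lesssim\frac{|w|v}{R\lambda}.
\end{equation}
By the first relation in \eqref{eq:w}, $\bar f$ and the values of $U$ on the real axis are $O(v/qR)$. Since $\lambda\le q$, we get $|\partial U|\lesssim v/MR$. A vertical segment of the strip has length $O(1)$ in the variable $A$. Hence
\begin{equation}\label{eq:U}
[U]\lesssim\frac v{qR}.
\end{equation}

Apply Lemma~\ref{lm:refl} with $\theta_0=\Re\xi$, which is held fixed when we differentiate. We have $|\Theta-\theta_0|\lesssim1/M\le\eps/q$. Moreover
\[
[\zeta]\lesssim\frac{qv}{R\lambda^2}\lesssim\eps^3,
\]
because $qv=\eta/N$ and $\lambda^{-2}\lesssim R$. So we are well inside the polydisc. Define
\[
E=\theta_+-\Theta-\alpha-\rho J,\qquad B=J_+-J-F .
\]
Lemma~\ref{lm:refl}, with Cauchy's estimates for its coefficients and remainders, gives
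\begin{align*}
[E]&\lesssim\frac{\eps[J]}{\lambda^2}+\frac{[U]+[f]}\lambda+\frac{[\zeta]^2}q
\lesssim\frac{\eps v}{R\lambda^2}+\frac v{qR\lambda}+\frac{|w|v}{R\lambda^2},\\
[B]&\lesssim\eps\lambda([U]+[f])+\frac{\lambda^2[\zeta]^2}q
\lesssim\frac{\eps v}R\Bigl(\frac\lambda q+|w|+\frac1{R\lambda^2}\Bigr).
\end{align*}
Sum these bounds over $q$ consecutive iterates. By \eqref{eq:sums}, \eqref{eq:weights}, \eqref{eq:w} and $R\ge q\ge1/\eps$ we obtain
\begin{equation}\label{eq:err}
\win E+R\win B\le C(K)\,\eps v .
\end{equation}

Let $d(\xi)=t(\xi+\beta)-t(\xi)$, so that $\Delta t=\alpha+d$. The property which we want reads
\[
\Delta X=\rho J-(d-E),\qquad\Delta J=F+B .
\]
We have $d=M^{-1}\int_0^{\eta/q}A'(z+s)\,ds$. So \eqref{eq:A} gives
\begin{equation}\label{eq:d}
\bigl[d(\cdot+k\ta)-vA'(z)/q\bigr]\lesssim\eta v/q\quad\text{for }|k|\le2q,\qquad\win d\lesssim v,
\end{equation}
with constants independent of $K$.

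Send $(X,J,F)$ to the solution given by Lemma~\ref{lm:lin} for the data $(d-E,B)$. By \eqref{eq:err} and \eqref{eq:d}, this solution obeys the inequalities defining $\mathcal K$ with $K$ replaced by $C_0(1+C(K)\eps)$, where $C_0$ is absolute. Take $K=2C_0$. For small $\eps$ we get a self-map of $\mathcal K$. In the topology of locally uniform convergence the map is continuous, and $\mathcal K$ is convex and compact by Montel's theorem. The Schauder--Tychonoff theorem gives a fixed point.

By linearity and \eqref{eq:err}, the fixed point satisfies $[J-S_\rho(wS_wd)]\lesssim\eps v/R$. By \eqref{eq:d} and \eqref{eq:weights} we have $[S_wd(\cdot-k\ta)-vA'(z)]\lesssim\eps v$ for $1\le k\le q$. Using \eqref{eq:weights} once more, we obtain \eqref{eq:lead}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
Take the triple from Lemma~\ref{lm:fix}. By \eqref{eq:der}, $\tilde h$ and $\tilde\psi$ are analytic diffeomorphisms of $\R$, and (i) holds. Define the new table and the new curve by
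\[
\tilde H(\tilde\psi)=H(\tilde\psi)+U,\qquad\tilde P(\tilde h)=P(\tilde h)-J/h'(\Theta).
\]
Along the new curve, \eqref{eq:moved} holds with $H+U=\tilde H$ and $H'+f=\tilde H'+\bar f$. Consequently
\[
p_+d\f_+-p_-d\f_-=d(2\tilde H\sin\delta)+2\bar f\sin\delta\,d\tilde\psi .
\]
The integral of the left-hand side over a period vanishes, because $(\f_+,p_+)$ is a shift of $(\f_-,p_-)$. Hence $\bar f=0$. Thus $(\tilde H,\tilde P,\tilde h,\ta)$ is a stage, and $(\tilde H-H)'(\tilde\psi)=f$.

Fix a real $\xi_0$. By \eqref{eq:der} and \eqref{eq:A}, the ratio $\tilde h'/\tilde h'(\xi_0)$ is bounded in $D(\xi_0,1/\kappa)$. By the Schwarz lemma it equals $1+O(\kappa|\xi-\xi_0|)$ there. Since $\kappa/\tilde q=\eta/2\pi$ and $\tilde h'\lesssim Z\lambda\le\eps\eta\tilde q/N$, condition (A1) follows.

In the same way, $\tilde h$ and $\tilde\psi$ are injective on $D(\xi_0,c/\kappa)$. Their images contain discs about $\tilde h(\xi_0)$ and $\tilde\psi(\xi_0)$ of radius comparable to
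\begin{equation}\label{eq:radius}
\tilde h'(\xi_0)/\kappa\ \gtrsim\ \lambda e^{-Z/2}/M .
\end{equation}
As $\eta$ is small, these discs contain the discs of (A2) for the new stage. They lie within $O(\lambda/M)$ of $h(\xi_0)$ and $\psi(\xi_0)$ respectively, hence inside the discs of (A2) for the old stage.

From \eqref{eq:der} and \eqref{eq:lead} we get, in the whole strip,
\begin{equation}\label{eq:slope}
(\tilde P-P)'(\tilde h)=-\frac{\partial(J/h'(\Theta))}{\partial\tilde h}=-\frac\eta{R\lambda^2}\Bigl(\frac{A''}{A'}(z)+O(\eps)\Bigr).
\end{equation}
By \eqref{eq:der} and \eqref{eq:U}, the functions $J/h'(\Theta)$, $U$, $f$ and $\partial f/\partial\tilde\psi$ are also $O(\omega)$. Furthermore $\omega\lesssim\eta$ by \eqref{eq:sums}. This proves (ii).

On the disc $|z-jZ|<1$ we may replace $\lambda$ in \eqref{eq:slope} by its value at the centre. Then (iii) follows from \eqref{eq:tanh} and Cauchy's estimate.

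Finally, $|f|\lesssim(2\lambda)^m/(R\lambda)$ by \eqref{eq:der} and \eqref{eq:w}. Apply Cauchy's estimate to $(\tilde H-H)'$ on a disc of radius \eqref{eq:radius}. The powers of $\lambda$ cancel, and we find $|(\tilde H-H)^{(m)}|\le(CmMe^{Z/2})^m/R$. The derivatives of lower order are bounded by integration, using periodicity and \eqref{eq:U}. This proves (iv).
\end{proof}

\section{Construction of the table.}\label{sec:table}

\paragraph*{The initial ellipse.}
Fix a small number $a>0$, much smaller than $\eps$, and let $L$ be large. Put
\[
H_0=\sqrt{1+a^2\sin^2\psi},\qquad P_0=a\sqrt{e^{-2L}+\sin^2\f}.
\]

\begin{lm}\label{lm:ellipse}
For arbitrarily large values of $L$ there is an admissible stage $(H_0,P_0,h_0,\alpha_0)$ of size $O(a)$ such that
\[
q_0\asymp L/a,\qquad h_0(0)=0,\qquad\min h_0'=h_0'(0)\asymp Le^{-L},\qquad\int_0^{2\pi}h_0'^{-2}\asymp L^{-3}e^{2L}.
\]
\end{lm}

\begin{proof}
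From \eqref{eq:map} we get
\[
p_+^2-p_-^2=(H_0^2)'\sin2\delta=a^2(\sin^2\f_+-\sin^2\f_-).
\]
So the graph of $P_0$ is mapped to the graph of $P_0$ or of $-P_0$. It is the former, because $p_+=p_-$ when $\psi=0$. The billiard map preserves area and the function $p^2-a^2\sin^2\f$. Hence it preserves the form $d\f/P_0$ on this graph. Therefore the solution of
\[
h_0'=\Omega P_0(h_0),\qquad h_0(0)=0,\qquad\text{where }\ \Omega=\frac1{2\pi}\int_0^{2\pi}\frac{d\f}{P_0}\asymp\frac La,
\]
conjugates the dynamics to a rotation by some angle $\alpha_0$.

The reflection with $\psi=0$ sends $-\delta$ to $\delta$, where $\cos\delta=P_0(\delta)\asymp a$. Since $P_0$ has period $\pi$,
\[
\pi-\alpha_0=\int_\delta^{\pi-\delta}\frac{d\f}{\Omega P_0}\asymp\frac1\Omega .
\]
This quantity is continuous in $L$ and tends to $0$. We choose $L$ so that it equals $2\pi/q_0$, with $q_0$ a large multiple of $4$. Then $\alpha_0/2\pi$ has denominator $q_0$, and $q_0\asymp\Omega$.

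For real $\f$, the function $P_0$ is holomorphic in $D(\f,cP_0(\f)/a)$. There $|P_0|\asymp P_0(\f)$ and $|P_0'|\lesssim a$. Hence $h_0$ extends to discs of radius $c/(aq_0)$ about real points, with $|h_0''/h_0'|=\Omega|P_0'|\lesssim aq_0$. Since $h_0'/q_0\asymp P_0\lesssim a$, conditions (A1) and (A2) hold, and the size is $O(a)$. The last formula of the lemma follows from $\int h_0'^{-2}d\theta=\Omega^{-3}\int P_0^{-3}d\f$.
\end{proof}

\paragraph*{The iteration.}
Fix an integer $r\ge3$. For Theorem~\ref{thm:main} put $r_n=r$. For Theorem~\ref{thm:smooth} put $r_n=r+\frac15\log(n+1)$. Define $s_0=L$ and $s_{n+1}=(1+1/r_n)s_n$. We pass from stage $n$ to stage $n+1$ by Theorem~\ref{thm:step} with
\[
m_n=\lfloor r_n\rfloor,\qquad Z_n=\frac{2s_n}{r_n},\qquad N_n=\Bigl\lceil\exp\frac{s_n}{4r_n^2}\Bigr\rceil .
\]
The arithmetic condition on $q_{n+1}$ only fixes its residue modulo $q_n$. So we can choose it with $\eps^2/2\le\eta_n\le\eps^2$.

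Since $0\le r_{n+1}-r_n\le\frac15$ and $r_n\ge3$, the sequence $N_n$ is nondecreasing, and
\begin{equation}\label{eq:s}
\sum_{j<n}\frac{s_j}{4r_j^2}\le\frac{s_n}{3r_n},\qquad c_rLe^{\sqrt n}\le\frac{s_n}{r_n^2}\le Le^n .
\end{equation}
The first inequality is proved by induction, the step being equivalent to $r_{n+1}-r_n\le r_n/(4r_n+3)$. The lower bound in the second follows from $\log s_n\ge\log L+n/(2r_n)$. In particular $N_n\ge m_n/\eps$ and $Z_n\ge1/\eps$ when $L$ is large.

From now on constants may depend on $r$ and $a$. For quantities attached to stage $n$ we write $x\lessapprox y$ if $x\le L^{C(n+1)^2}y$. We write $x\approx y$ if $x\lessapprox y\lessapprox x$. Such a factor absorbs $\prod_{j\le n}(CZ_j)^3$. By \eqref{eq:s}, it is smaller than any fixed positive power of $N_n$, for all $n$ at once, when $L$ is large.

\begin{lm}\label{lm:iter}
If $L$ is large, all the stages are admissible, and
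\begin{gather}
q_{n+1}\approx N_nq_n,\qquad q_n\lessapprox e^{s_n/(3r_n)},\qquad\min h_n'\gtrapprox e^{-s_n},\qquad R_n\approx q_ne^{2s_n},\label{eq:scales}\\
\|P_{n+1}-P_n\|_{C^1}\lessapprox1/q_n,\qquad\|H_{n+1}-H_n\|_{C^{m_n}}\le e^{-s_n/2}.\label{eq:incr}
\end{gather}
\end{lm}

\begin{proof}
Suppose that the stages up to the $n$-th are admissible. The first two relations in \eqref{eq:scales} follow from $q_{j+1}=q_jN_jZ_j/\eta_j$ and \eqref{eq:s}. The function $h_j'$ is almost constant on each period of $A'(\kappa_j\xi)$. So (i) and \eqref{eq:A} give
\[
\min h_{j+1}'\gtrsim e^{-Z_j/2}\min h_j',\qquad\int_0^{2\pi}h_{j+1}'^{-2}\asymp Z_j^{-3}e^{Z_j}\int_0^{2\pi}h_j'^{-2}.
\]
As $s_{j+1}=s_j+Z_j/2$, the other two relations follow from Lemma~\ref{lm:ellipse}. Hence $\omega_n\lessapprox1/q_n$, which gives the first bound in \eqref{eq:incr}.

Next, $M_n\lessapprox\exp(5s_n/(12r_n))$. By (iv),
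\[
\log\|H_{n+1}-H_n\|_{C^{m_n}}\le\tfrac5{12}s_n+s_n-2s_n+O\bigl(r_n(n+1)^2\log L\bigr)\le-\tfrac12s_n .
\]

By (ii), the size of stage $n+1$ is at most $Ca+C\eps^2+C\sum_{j=1}^n\omega_j$ with an absolute constant $C$. Since $q_j\ge N_{j-1}$, the last sum tends to $0$ as $L\to\infty$, uniformly in $n$. So the size is at most $\eps$, and the induction continues.
\end{proof}

By \eqref{eq:incr}, $H_n$ converges to a function $H$. The convergence is in $C^r$ for the first choice of $r_n$, and in $C^\infty$ for the second. We have $H+H''\ge1-2\eps$. The norm $\|H-1\|_{C^r}$ is as small as we like if $a$ is small and then $L$ is large. Since $r$ is arbitrary, in the second case we obtain tables in any $C^\infty$ neighbourhood of the circle.

The functions $P_n$ converge in $C^1$ to a function $P$. Passing to the limit in \eqref{eq:map}, we see that its graph is invariant for the table $H$. The rotation angle $\alpha=\lim\alpha_n$ satisfies $0<\alpha-\alpha_n\le4\pi/(q_nq_{n+1})$, so $\alpha/2\pi$ is irrational. Let $\gamma$ and $\gamma_n$ be the caustics of $P$ and $P_n$. Then
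\begin{equation}\label{eq:approx}
|\gamma-\gamma_n|\lesssim\|P-P_n\|_{C^1}\lessapprox1/q_n .
\end{equation}

\section{Dimension of the caustic.}\label{sec:dim}

We now fix a large $L$ and let the constants depend on it. Thus $\lessapprox$ hides a factor $e^{C(n+1)^2}$.

\paragraph*{A Cantor set of directions.}
An \emph{$n$-neck} is the image under $h_{n+1}$ of an interval $\{\xi:|\kappa_n\xi-jZ_n|\le\frac12\}$ with $j\in\Z$. We parametrize it by $z=\kappa_n\xi$. By (i), its preimage under $h_n$ lies within $1/M_n$ of the point $2\pi j/M_n$.

We select a tree of necks. Its root is the $0$-neck with $j=0$, a very short interval near $\f=0$. The children of an $n$-neck are the $(n+1)$-necks contained in it. In the parameter $z$ of the parent, the $(n+1)$-necks lie one near each point of a grid of mesh $2\pi\kappa_n/M_{n+1}=\eta_n/N_{n+1}$. So the number of children is comparable to $N_{n+1}$.

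Let $\mu$ be the probability measure which divides the mass of each neck of the tree equally among its children. An $n$-neck $I$ of the tree has mass $\mu(I)\approx1/q_{n+1}$. We denote by $\mu_I$ the normalized restriction of $\mu$ to $I$.

By (i) and induction from the root, $h_n'(\xi)\approx e^{-s_n}$ and $h_{n+1}'(\xi)\approx e^{-s_{n+1}}$ at the parameters $\xi$ of $I$. Together with \eqref{eq:scales} this gives, for distinct $n$-necks $I$ and $I'$ of the tree,
\begin{equation}\label{eq:necks}
|I|\approx\frac{e^{-s_{n+1}}}{q_{n+1}},\qquad\operatorname{dist}(I,I')\gtrapprox\frac{e^{-s_n}}{q_{n+1}}.
\end{equation}

\begin{lm}\label{lm:segment}
Let $I$ be an $n$-neck of the tree.
\begin{enumerate}
\item On $I$ the function $\Im\gamma_{n+1}$ is monotone, and $|d\Im\gamma_{n+1}/dz|\approx1/q_n$.
\item For any $\f_I\in I$, the distance from each point of $\gamma(I)$ to the line $(\f_I,P(\f_I))$ is $\lessapprox\tau_n$, where $\tau_n=e^{-s_{n+1}}/(q_nq_{n+1})$.
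\end{enumerate}
\end{lm}

\begin{proof}
We have $d\gamma_{n+1}=ie^{i\f}(P_{n+1}+P_{n+1}'')\,d\f$, and
\[
(P_{n+1}+P_{n+1}'')\frac{d\f}{dz}=\frac d{dz}(P_{n+1}-P_n)'+(P_{n+1}+P_n'')\frac{d\f}{dz}.
\]
By (iii) and \eqref{eq:scales}, the first term on the right is negative and of size $\approx1/q_n$. Put $\lambda=h_n'(\xi)$. By (A2) and Cauchy's estimate, $|P_{n+1}|+|P_n''|\lesssim q_n/\lambda$. By (i), $d\f/dz\lesssim\lambda e^{-Z_n/2}/M_n$. So the second term is $O(e^{-s_n/r_n})$, which is much smaller than the first by \eqref{eq:scales}. Since $\f$ is close to $0$, this proves the first claim.

Together with \eqref{eq:approx}, the same computation shows that $\operatorname{diam}\gamma(I)\lessapprox1/q_n$. For $\f\in I$, the function $u\mapsto P(u)-\Re(\gamma(\f)e^{-iu})$ vanishes at $u=\f$. Its derivative is $\Im\bigl((\gamma(u)-\gamma(\f))e^{-iu}\bigr)$. Hence its value at $\f_I$ is at most $|I|\operatorname{diam}\gamma(I)\lessapprox\tau_n$ in absolute value.
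\end{proof}

For small $\ell>0$, let $\Pi$ stand for any factor of the form $\exp\bigl(C(\log\log1/\ell)^6\bigr)$. If $q_k\le1/\ell$, then $k\lesssim(\log\log1/\ell)^2$, by \eqref{eq:s} and $q_k\ge N_{k-1}$. So the product of factors hidden in $\lessapprox$ at all the stages up to the $k$-th is at most $e^{C(k+1)^3}\le\Pi$.

\begin{lm}\label{lm:proj}
Let $I$ be an $n$-neck of the tree, and let $Y$ be an interval of small length $\ell\le1/q_n$. Then
\[
\mu_I\{\f:\Im\gamma(\f)\in Y\}\le\Pi\,q_n\ell .
\]
\end{lm}

\begin{proof}
Let $I'$ be a $j$-neck of the tree. By \eqref{eq:approx} and the first part of Lemma~\ref{lm:segment}, the points of $I'$ with $\Im\gamma\in Y$ lie in a $z$-interval of length $\lessapprox q_j(\ell+1/q_{j+1})$. The children of $I'$ follow a grid of mesh comparable to $1/N_{j+1}$, and $1/N_{j+1}\le1/N_j\approx q_j/q_{j+1}$. So the proportion of children which contain such a point is also $\lessapprox q_j(\ell+1/q_{j+1})$.

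Choose $k\ge n$ with $1/q_{k+1}<\ell\le1/q_k$. The proportion is $\lessapprox q_j/q_{j+1}$ for $n\le j<k$, and $\lessapprox q_k\ell$ for $j=k$. Multiplying these bounds proves the lemma.
\end{proof}

\begin{lm}\label{lm:pairs}
For small $\ell$, define $n$ by $\tau_{n+1}<\ell\le\tau_n$. Then
\[
(\mu\times\mu)\{(\f,\f'):|\gamma(\f)-\gamma(\f')|<\ell\}\le\ell^{\,1+1/(10r_n^2)}.
\]
\end{lm}

\begin{proof}
By Lemma~\ref{lm:proj}, the pairs lying in the same $n$-neck contribute at most
\[
\sum_I\mu(I)^2\,\Pi q_n\ell\le\Pi\ell\,\frac{q_n}{q_{n+1}}\le\frac{\Pi\ell}{N_n}.
\]

Now let $\f\in I$ and $\f'\in I'$, where $I\ne I'$ are $n$-necks, and suppose that $|\gamma(\f)-\gamma(\f')|<\ell\le\tau_n$. By the second part of Lemma~\ref{lm:segment}, the point $\gamma(\f)$ is within $\lessapprox\tau_n$ of two lines which depend only on $I$ and $I'$. By \eqref{eq:necks}, these lines meet at an angle $\gtrapprox e^{-s_n}/q_{n+1}$. So $\gamma(\f)$ lies in a fixed parallelogram of diameter
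\[
\lessapprox\tau_nq_{n+1}e^{s_n}=e^{-s_n/r_n}/q_n .
\]
By Lemma~\ref{lm:proj}, such $\f$ have $\mu_I$-measure at most $\Pi e^{-s_n/r_n}$. For each of them, the possible $\f'$ have $\mu_{I'}$-measure at most $\Pi q_n\ell$. By \eqref{eq:scales}, the pairs lying in different necks therefore contribute at most $\Pi\ell e^{-2s_n/(3r_n)}\le\Pi\ell/N_n$.

It remains to compare $N_n$ with $\ell$. Since $r_n\ge3$, we have $s_{n+2}\le\frac{16}9s_n$. For large $n$, \eqref{eq:scales} then gives
\[
\log\frac1\ell\le s_{n+2}+\log q_{n+1}+\log q_{n+2}\le\tfrac{11}9s_{n+2}+O(n^2)\le\tfrac94s_n .
\]
Hence $N_n\ge\ell^{-1/(9r_n^2)}$. Finally $r_n=O(\log\log\log1/\ell)$, so $\Pi\le\ell^{-1/(90r_n^2)}$ for small $\ell$.
\end{proof}

We shall use the following standard fact \cite[Theorem 8.7]{Mat}. If a compactly supported finite Borel measure $\sigma$ has finite energy $\iint|x-y|^{-s}\,d\sigma\,d\sigma$, then it vanishes on every set of finite $s$-dimensional Hausdorff measure. We apply it to the image $\sigma$ of $\mu$ under $\gamma$.

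\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $r_n=r$. By Lemma~\ref{lm:pairs}, the energy of $\sigma$ is finite for every $s<1+1/(10r^2)$. This gives the lower bound.

For the upper bound, note that $|P_n''|\lessapprox q_ne^{s_n}$ by (A2) and \eqref{eq:scales}. Suppose that $e^{-2s_{n+1}}<|\f-\f'|\le e^{-2s_n}$. By \eqref{eq:approx} and \eqref{eq:scales},
\[
|P'(\f)-P'(\f')|\lessapprox\frac1{q_n}+q_ne^{-s_n}\lessapprox\frac1{q_n}.
\]
Also $\log q_n\ge s_{n-1}/(4r^2)\ge9s_{n+1}/(64r^2)$. As $9/128>1/15$, the function $P'$ is H\"older continuous with exponent $1/(15r^2)$. Its graph therefore has dimension at most $2-1/(15r^2)$. The caustic is the image of this graph under the locally Lipschitz map $(\f,y)\mapsto(P(\f)+iy)e^{i\f}$, so it obeys the same bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Since $r_n=O(\log\log\log1/\ell)$, the bound in Lemma~\ref{lm:pairs} is at most $\ell/(\log1/\ell)^2$ for small $\ell$. Hence the energy of $\sigma$ is finite for $s=1$. So $\sigma$ vanishes on every countable union of sets of finite one-dimensional Hausdorff measure, while it gives mass $1$ to the caustic.
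\end{proof}

\section{Open problems.}\label{sec:open}

The lower bound in Theorem~\ref{thm:main} tends to $1$ as $r$ grows. The reason is that a smoother table allows fewer wiggles for a given amount of compression.

\begin{qst}
Does every caustic of a $C^\infty$ table of positive curvature have Hausdorff dimension one?
\end{qst}

Theorem~\ref{thm:smooth} shows that this cannot be proved by bounding the length. For finite $r$ we have made no attempt to optimize the exponents.

\begin{qst}
What is the supremum of the dimensions of caustics of $C^r$ tables?
\end{qst}

Each of our tables $H_n$ is analytic, but the domains of analyticity shrink to the real axis.

\begin{qst}
Can an analytic table have a caustic whose length is not $\sigma$-finite?
\end{qst}

\end{document}
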